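\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lob}{\mathcal{L}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ach}{\operatorname{arcosh}}
\newcommand{\prism}{K_N\mathbin{\square}K_2}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }

\title{Hyperbolic distance matrix completion beyond chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

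\begin{document}

\begin{abstract}
Putinar and Vishwakarma proved that clique conditions guarantee a Lorentz-Gram completion exactly on the finite chordal graphs, and asked what governs the remaining graphs. We show that clique conditions together with polygon inequalities suffice exactly on the cycle completable graphs, finite or infinite. Beyond this class, hyperbolic completion differs sharply from spherical and Euclidean completion, even though no dimension is prescribed. It is solvable in polynomial time for treewidth two and strongly NP-hard for planar graphs of treewidth three. On general graphs it is NP-hard even up to a fixed error. A connected graph has only convex sets of completions precisely when it has a dominating vertex. On two cliques joined by a perfect matching, every compact basic closed semialgebraic set occurs as a set of completions, up to polynomial isomorphism, and the completion problem is $\exists\mathbb R$-complete.
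\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a length is attached to each edge of a graph. The hyperbolic completion problem asks whether the vertices can be placed in a Lobachevsky space, of any dimension, so that all these lengths are realized. Each clique must be realizable on its own. Putinar and Vishwakarma \cite{PV} showed that, among finite graphs, this requirement is always sufficient exactly for the chordal ones, in parallel with the spherical theorem of Grone, Johnson, S\'a, and Wolkowicz \cite{GJSW} and the Euclidean theorem of Bakonyi and Johnson \cite{BJ}. In \cite[Section~9.4]{PV} they ask whether the completable data on a nonchordal graph admit an explicit description, in particular through induced cycles, and whether their results persist for infinite graphs.

We determine all graphs, of any cardinality, on which cliques and induced cycles decide the problem. We then show that for general graphs it is as hard as an arbitrary system of real polynomial inequalities.

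\subsection{Cycle conditions and their antecedents}

Barrett, Johnson, and Loewy \cite{BJL} found the finite graphs on which clique and cycle conditions ensure a positive definite completion. Johnson and McKee \cite{JM} described their structure. The same class appears for Euclidean distances in the work of Johnson, Jones, and Kroschel \cite{JJK} and of Laurent \cite{Laurent}. Chudnovsky and McInnis \cite{CM} give a short treatment of the graph theory, and report related work of McInnis on other families of metric spaces. The finite case of our Theorem~\ref{T:cycle} is the hyperbolic member of this family, and its sufficiency proof follows the established method of passing to a chordal supergraph. Our other theorems describe phenomena that are absent from the two classical geometries.

\subsection{Where the three geometries part}

In unrestricted dimension, spherical and Euclidean completion are semidefinite feasibility problems. The completions form a convex set, and the approximate problem is solvable in polynomial time. The exact problem is not NP-hard unless $\mathrm{NP}=\mathrm{coNP}$, by a theorem of Ramana \cite{Ramana}.

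Hardness and universality for distance constraints are known when the dimension is \emph{fixed}. Saxe \cite{Saxe} proved NP-hardness in every Euclidean dimension, and Schaefer \cite{Schaefer} proved $\exists\R$-completeness for unit linkages in the plane. Universality theorems in the spirit of Mn\"ev \cite{Mnev} were obtained by Kapovich and Millson \cite{KM} for Euclidean planar linkages and by Kourganoff \cite{Kourganoff} for linkages in the hyperbolic plane. Completion to a tree metric is also NP-hard, by Farach, Kannan, and Warnow \cite{FKW}. For Lobachevsky space, Tabaghi and Dokmani\'c \cite{TD} proposed a semidefinite relaxation. We know of no earlier hardness or universality theorem for hyperbolic space of unrestricted dimension.

The mechanism behind our results is that negative curvature lets distance constraints bound the dimension by themselves. A braced parallelogram must collapse onto a geodesic (Lemma~\ref{L:hinge}), and one linear equation forces two rigid bodies to span the same subspace (Lemma~\ref{L:trace}). Table~\ref{tab} records the outcome.

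\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
&Sphere and Euclidean space&Lobachevsky space\\
\midrule
Cliques suffice&chordal graphs&chordal graphs \cite{PV}\\
Cliques and cycles suffice&cycle completable graphs&the same (Theorem~\ref{T:cycle})\\
Approximate completion&polynomial time&NP-hard (Theorem~\ref{T:hard})\\
Set of completions&convex&universal (Theorem~\ref{T:univ})\\
Exact completion&semidefinite feasibility&$\exists\R$-complete (Theorem~\ref{T:univ})\\
\bottomrule
\end{tabular}
\medskip
\caption{Completion in unrestricted dimension.}\label{tab}
\end{table}

\section{Main results}

For a real Hilbert space $H$, give $\R\oplus H$ the form $[(x_0,\mathbf x),(y_0,\mathbf y)]:=x_0y_0-\langle\mathbf x,\mathbf y\rangle$. Lobachevsky space is $\Lob(H):=\{x:[x,x]=1,\ x_0>0\}$, with $\cosh d(x,y)=[x,y]$. A kernel of the form $([u_i,u_j])_{i,j\in V}$, with all $u_i\in\Lob(H)$ for some $H$, is called \emph{Lorentz-Gram}.

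\begin{defn}
Let $G=(V,E)$ be a simple graph. A \emph{partial kernel} $A$ on $G$ consists of the entries $a_{ii}=1$ for $i\in V$ and $a_{ij}=a_{ji}\geq1$ for $ij\in E$. It is a \emph{partial matrix} if $V$ is finite. Its \emph{edge lengths} are $\lambda_{ij}:=\ach a_{ij}$. We write $\Comp(A)$ for the set of Lorentz-Gram kernels on $V$ that extend $A$, and call $A$ \emph{completable} if this set is nonempty. A \emph{realization} of $A$ is a family of points whose kernel belongs to $\Comp(A)$.
\end{defn}

\subsection{The exact reach of cycle conditions}

\begin{defn}
A partial kernel satisfies the \emph{clique condition} if its restriction to each finite clique is Lorentz-Gram. It satisfies the \emph{cycle condition} if
\begin{equation}\label{eq:cycle}
\lambda_e\leq\sum_{f\in C\setminus\{e\}}\lambda_f
\end{equation}
for each induced cycle $C$, triangles included, and each edge $e$ of $C$. A graph is \emph{cycle completable} if each of its finite induced subgraphs that has a $K_4$ minor contains $K_4$ as a subgraph.
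\end{defn}

Both conditions are necessary for completability. The finite cycle completable graphs are the clique sums of chordal and series-parallel graphs \cite{JM,CM}.

\begin{utheorem}[Cliques and cycles]\label{T:cycle}
For a simple graph $G$ of any cardinality, the following are equivalent.
\begin{enumerate}
\item $G$ is cycle completable.
\item Every partial kernel on $G$ that satisfies the clique and cycle conditions is completable.
\end{enumerate}
When these hold, a partial kernel as in \textup{(2)} has a realization in $\Lob(\R^D)$, $D\geq2$, as soon as each finite clique has one. The cycle condition alone is sufficient for all partial kernels on $G$ if and only if no finite subgraph of $G$ has a $K_4$ minor.
\end{utheorem}

A chordal graph is cycle completable, and its induced cycles are cliques. Thus Theorem~\ref{T:cycle} contains the existence theorem of \cite{PV} and extends it to all infinite chordal graphs.

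\subsection{The threshold at treewidth three}

The finite graphs without a $K_4$ minor are those of treewidth at most two. The next result shows that the efficient criterion available for them does not survive one further step.

\begin{utheorem}[Hardness of completion]\label{T:hard}\leavevmode
\begin{enumerate}
\item Let the data be given by rational numbers $q_{ij}=e^{\lambda_{ij}}$, so that $a_{ij}=(q_{ij}+q_{ij}^{-1})/2$. Completability is decidable in polynomial time on graphs of treewidth at most two. It is NP-hard on planar graphs of treewidth at most three, even if the numerators and denominators of the $q_{ij}$ are written in unary.
\item There are a finite set $\Sigma$ of rational numbers and an $\varepsilon>0$ such that, for partial matrices $A$ with entries in $\Sigma$, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item $A$ has a nonsingular Lorentz-Gram completion;
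\item every Lorentz-Gram matrix differs from $A$ by more than $\varepsilon$ in some prescribed entry.
\end{enumerate}
\end{enumerate}
\end{utheorem}

Unless $\mathrm{NP}=\mathrm{coNP}$, therefore, no family of obstructions that can be verified in polynomial time characterizes completability on planar graphs of treewidth three. Part (2) shows that the difficulty on general graphs does not come from singular data or exact arithmetic.

\subsection{Convexity and universality}

A vertex is \emph{dominating} if it is adjacent to all other vertices.

\begin{utheorem}[Convexity]\label{T:convex}
Let $G$ be finite and connected. Then $\Comp(A)$ is convex for every partial matrix $A$ on $G$ if and only if $G$ has a dominating vertex.
\end{utheorem}

Let $\prism$ be the graph formed by two cliques of size $N$ and a perfect matching between them. Two vertices suffice to dominate it. A subset of $\R^d$ is \emph{basic closed semialgebraic} if it is defined by finitely many polynomial inequalities $g_k\geq0$. The class $\exists\R$ consists of the problems reducible in polynomial time to the real solvability of polynomial systems with integer coefficients.

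\begin{utheorem}[Universality]\label{T:univ}\leavevmode
\begin{enumerate}
\item For every compact basic closed semialgebraic set $S\subseteq\R^d$ there are an integer $N$, a partial matrix $A$ on $\prism$, and a polynomial bijection $S\to\Comp(A)$ whose inverse is the restriction of an affine map. If the polynomials defining $S$ are rational, then $A$ and both maps can be chosen rational.
\item Deciding whether a rational partial matrix is completable is $\exists\R$-complete, even on the graphs $\prism$.
\end{enumerate}
\end{utheorem}

Conversely, $\Comp(A)$ is compact and basic closed whenever the graph is finite and connected (Lemma~\ref{L:compact}). Part (1) therefore identifies exactly which sets of completions occur on such graphs, up to polynomial isomorphism. For instance, every finite simplicial complex is homeomorphic to one: it is cut out of a simplex by the monomials of its nonfaces. Also, every real number field is generated by the entries of the unique completion of some rational partial matrix.

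\section{Preliminaries}

We use the following form of Krein's criterion.

\begin{theorem}[{\cite[Section~2.1]{PV}}]\label{T:anchor}
Let $B=(b_{ij})$ be a real symmetric kernel with $b_{ij}\geq b_{ii}=1$, and fix an index $k$. The following are equivalent: $B$ is Lorentz-Gram; each finite principal submatrix of $B$ has exactly one positive eigenvalue; the anchored kernel $(b_{ik}b_{jk}-b_{ij})_{i,j}$ is positive semidefinite. The least dimension of $H$ in a realization is the supremum of the ranks of the finite principal submatrices of the anchored kernel.
\end{theorem}

For $u\in\Lob(H)$ the form is negative definite on $u^\perp$. Hence the span of finitely many points of $\Lob(H)$ is nondegenerate. It follows that two finite families of points with the same Lorentz-Gram matrix are related by a linear isometry between their spans. If both lie in $\Lob(\R^D)$, this map extends to an isometry of $\Lob(\R^D)$ by Witt's theorem. See \cite[Sections~3 and~5.1]{PV} for these facts.

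\begin{lemma}\label{L:compact}
Let $A$ be a partial matrix on a connected graph. Then $\Comp(A)$ is compact and basic closed semialgebraic. Any sequence of Lorentz-Gram matrices whose entries on the edges converge to those of $A$ has a subsequence converging to an element of $\Comp(A)$.
\end{lemma}

\begin{proof}
Among symmetric matrices with unit diagonal, the Lorentz-Gram matrices are defined by $b_{ij}\geq1$ and the nonnegativity of the principal minors of an anchored matrix. The triangle inequality along paths bounds all entries in terms of those on the edges.
\end{proof}

The graph-theoretic input is the following.

\begin{theorem}[{\cite{BJL}; see also \cite[Theorem~1.1]{CM}}]\label{T:BJL}
A finite graph $G$ is cycle completable if and only if it has a chordal supergraph $G'$ on the same vertices such that every four-vertex clique of $G'$ is a clique of $G$.
\end{theorem}

\section{Cliques and cycles}

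This section proves Theorem~\ref{T:cycle}.

\subsection{Completion through a chordal supergraph}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ and of the dimension statement]
Let $A$ satisfy both conditions. Realizations of the connected components can be placed in a common space, which is $\Lob(\R^D)$ if each of them lies there. So we assume that $G$ is connected.

\step{\textbf{Step 1:} Edges are shortest paths.}
Inequality \eqref{eq:cycle} holds for every cycle $C$, by induction on its number of edges. Indeed, a chord $f$ splits $C$ into two shorter cycles. Apply \eqref{eq:cycle} to $e$ in the one containing $e$, and to $f$ in the other, and add. Hence the shortest-path pseudometric $d_G$ satisfies $d_G(i,j)=\lambda_{ij}$ on every edge.

\step{\textbf{Step 2:} Finite graphs.}
Let $G$ be finite, and let $D\geq2$ be such that all cliques are realizable in $\Lob(\R^D)$. Take $G'$ from Theorem~\ref{T:BJL}, and give each edge $ij$ of $G'$ the length $d_G(i,j)$. A clique of $G'$ with at least four vertices is a clique of $G$. A clique with at most three vertices satisfies the triangle inequalities, so it is realizable in the hyperbolic plane. Thus all cliques of $G'$ are realizable in $\Lob(\R^D)$.

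Since $G'$ is chordal, its vertices can be ordered so that the earlier neighbours of each vertex $v$ form a clique $Q_v$. Place the vertices in this order. To place $v$, realize $Q_v\cup\{v\}$ in $\Lob(\R^D)$, and apply an isometry that carries this copy of $Q_v$ to the one already placed. The result realizes $A$.

\step{\textbf{Step 3:} Infinite graphs.}
Fix a vertex $k$ and, for each pair $i,j$, a path $P_{ij}$ joining them, of length $\ell_{ij}$. The symmetric kernels with unit diagonal and $1\leq b_{ij}\leq\cosh\ell_{ij}$ form a compact set $\Omega$ in the product topology. For a finite set $U\ni k$, let $\Omega_U$ consist of those $B\in\Omega$ whose restriction to $U$ is a Lorentz-Gram completion of $A$ restricted to $U$. If $D$ is prescribed, require also that the matrix on $U$ anchored at $k$ have rank at most $D$.

Each $\Omega_U$ is closed, and $\Omega_{U\cup U'}\subseteq\Omega_U\cap\Omega_{U'}$. It is also nonempty. To see this, apply Step~2 to the subgraph induced by $U$ and the paths $P_{ij}$ with $i,j\in U$. Keep the resulting entries on $U$, which obey the required bounds by the triangle inequality, and set the others equal to $1$. By compactness some $B$ lies in every $\Omega_U$. Theorem~\ref{T:anchor} supplies the required realization.
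\end{proof}

\subsection{A five-point obstruction}

Consider the matrix indexed by $\{0,1,2,3,\infty\}$,
\[
M:=\begin{pmatrix}
1&4/3&4/3&4/3&2\\
4/3&1&9/4&9/4&2\\
4/3&9/4&1&9/4&2\\
4/3&9/4&9/4&1&2\\
2&2&2&2&1
\end{pmatrix}.
\]

\begin{lemma}\label{L:five}
The principal submatrix of $M$ on $\{0,1,2,3\}$ is not Lorentz-Gram. Deleting any one of the indices $0,1,2,3$ from $M$ leaves a Lorentz-Gram matrix.
\end{lemma}

\begin{proof}
Anchoring at $0$ gives, on $\{1,2,3\}$, diagonal entries $7/9$ and off-diagonal entries $-17/36$. The row sums equal $-1/6$, which proves the first claim. Anchoring at $\infty$ gives, on $\{1,2,3\}$ and on $\{0,i,j\}$ respectively,
\[
\begin{pmatrix}3&7/4&7/4\\7/4&3&7/4\\7/4&7/4&3\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}3&8/3&8/3\\8/3&3&7/4\\8/3&7/4&3\end{pmatrix}.
\]
The first has eigenvalues $13/2,5/4,5/4$. The second has leading principal minors $3$, $17/9$, $5/144$. Both are positive definite, so Theorem~\ref{T:anchor} applies.
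\end{proof}

\begin{proof}[Proof of the remaining assertions of Theorem~\ref{T:cycle}]
Suppose that a finite subgraph of $G$ has a $K_4$ minor. Let $U_0,\dots,U_3$ be its branch sets: they are disjoint, each induces a connected subgraph, and any two are joined by an edge. Put $\pi(v):=i$ for $v\in U_i$ and $\pi(v):=\infty$ for all other $v$. Prescribe $a_{vw}:=M_{\pi(v)\pi(w)}$ on the edges.

Every three-index principal submatrix of $M$ is Lorentz-Gram, so $\ach M_{ij}$ is a metric on five points. Hence $A$ satisfies the cycle condition. In a realization of $A$, each $U_i$ would collapse to a point, since its edges have length zero. These four points would contradict Lemma~\ref{L:five}. So $A$ is not completable, and the cycle condition alone is insufficient.

If $G$ is not cycle completable, we can choose the $U_i$ so that their union contains no four-vertex clique. The image under $\pi$ of any clique then omits one of $0,1,2,3$. By Lemma~\ref{L:five}, $A$ also satisfies the clique condition. This proves $(2)\Rightarrow(1)$.

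Finally, if no finite subgraph has a $K_4$ minor, then $G$ is cycle completable and its cliques have at most three vertices. The clique condition then follows from the cycle condition.
\end{proof}

\section{Hinges and hardness}

\subsection{A linkage with two positions}

For $h,\ell>0$, the \emph{hinge} with lengths $(h,\ell)$ is the following weighted triangular prism on vertices $a_0,a_1,a_2,b_0,b_1,b_2$:
\[
\lambda_{a_ia_j}=\lambda_{b_ib_j}=|i-j|\,h,\qquad \lambda_{a_ib_i}=\ell .
\]
Its \emph{terminals} are $(a_0,a_1,b_1)$. In Euclidean space this is a braced parallelogram, and it flexes continuously. Kourganoff \cite{Kourganoff} points out that such bracing does not work as intended on curved surfaces. We exploit that failure. The next lemma is a finite instance of the absence of flat strips in negative curvature.

\begin{lemma}[Hinge lemma]\label{L:hinge}
A triple $(x,y,z)$ in $\Lob(H)$ is the triple of terminals of a realization of the hinge if and only if $d(x,y)=h$, $d(y,z)=\ell$, and $x,y,z$ lie on one geodesic. The hinge has exactly two completions.
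\end{lemma}

\begin{proof}
In a realization both triangles are degenerate. Hence $a_i=a((i-1)h)$ and $b_i=b((i-1)h)$ for unit-speed geodesics
\[
a(t)=e^tn_++e^{-t}n_-,\qquad b(t)=e^tn'_++e^{-t}n'_-.
\]
Here $n_\pm,n'_\pm$ are null vectors with positive time coordinate, and $[n_+,n_-]=[n'_+,n'_-]=1/2$. By the Cauchy--Schwarz inequality, two such null vectors have nonnegative product, which vanishes only if they are proportional. Therefore
\[
[a(t),b(t)]=e^{2t}[n_+,n'_+]+e^{-2t}[n_-,n'_-]+\text{constant}
\]
is strictly convex unless both displayed coefficients vanish. It equals $\cosh\ell$ at $t=-h,0,h$, so they do vanish. The normalization then gives $n'_\pm=e^{\pm s}n_\pm$ for some $s\in\R$. Thus $b(t)=a(t+s)$ and $s=\pm\ell$. Conversely, both signs give realizations, along any geodesic. They yield the distinct values $h+\ell$ and $|h-\ell|$ for $d(a_0,b_1)$.
\end{proof}

\begin{example}
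For $h=\ell=\log2$, the two completions are
\[
\begin{pmatrix}T&C\\C^t&T\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}T&C^t\\C&T\end{pmatrix},
\]
where
\[
T=\begin{pmatrix}1&5/4&17/8\\5/4&1&5/4\\17/8&5/4&1\end{pmatrix},
\qquad
C=\begin{pmatrix}5/4&17/8&65/16\\1&5/4&17/8\\5/4&1&5/4\end{pmatrix}.
\]
\end{example}

To \emph{attach a hinge} to three vertices is to identify them with its terminals, the other three vertices of the hinge being new.

\subsection{Treewidth three}

Hinges allow us to imitate Saxe's argument for the line \cite{Saxe}. Logarithms of primes keep the entries rational and small.

\begin{proof}[Proof of Theorem~\ref{T:hard}(1)]
For treewidth at most two, Theorem~\ref{T:cycle} and Step~1 of its proof show that $A$ is completable exactly when every edge is a shortest path. A shortest-path algorithm tests this by comparing products of at most $|V|$ of the numbers $q_{ij}$.

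For hardness we reduce from \textsc{Exact Cover by 3-Sets} \cite{GJ}: given three-element subsets $S_1,\dots,S_r$ of $\{1,\dots,k\}$, decide whether some of them partition $\{1,\dots,k\}$. Let $p_i$ be the $i$-th prime, let $P_j:=\prod_{i\in S_j}p_i$, and put $L:=2r+k$. Take a path $v_0v_1\cdots v_L$ whose successive edge lengths $w_1,\dots,w_L$ are
\[
\log P_1,\dots,\log P_r,\quad \log P_1,\dots,\log P_r,\quad 2\log p_1,\dots,2\log p_k.
\]
For $1\leq i\leq r$, attach a hinge with lengths $(w_i,w_{i+1})$ to $(v_{i-1},v_i,v_{i+1})$. For $r<i<L$, add the edge $v_{i-1}v_{i+1}$, with length $w_i+w_{i+1}$ if $i\neq2r$ and $|w_i-w_{i+1}|$ if $i=2r$. Finally, add the edge $v_0v_L$ with length zero. All numerators and denominators of the $q_{ij}$ are bounded by a polynomial in $k$.

In a realization, any three consecutive vertices of the path are collinear and any two are distinct. So the whole path lies on one geodesic. Orient it so that step $r+1$ is positive. Steps $r+1,\dots,2r$ are then positive and the last $k$ steps are negative. By Lemma~\ref{L:hinge}, the signs $s_1,\dots,s_r\in\{\pm1\}$ of the first $r$ steps can be chosen freely before the last edge is imposed. That edge requires
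\[
\sum_{j=1}^r(s_j+1)\log P_j=2\sum_{i=1}^k\log p_i,
\qquad\text{that is,}\qquad
\prod_{j:\,s_j=1}P_j=p_1\cdots p_k.
\]
By unique factorization, the data are completable if and only if an exact cover exists.

For a tree decomposition of width three, arrange the bags $\{v_0,v_{i-1},v_i,v_{i+1}\}$, $1\leq i<L$, in a path. For each hinge, append to the bag of its terminals the path of bags
\[
\{a_0,a_1,a_2,b_1\},\qquad\{a_0,a_2,b_1,b_2\},\qquad\{a_0,b_0,b_1,b_2\}.
\]
For planarity, draw the pieces in order, maintaining a face whose boundary contains $v_0$ and the edge $v_{i-1}v_i$. The next prism or triangle meets the drawing only in that edge. Draw it inside the face, with outer cycle $a_0a_1b_1b_0$ in the case of a prism. What remains of the face has $v_0$ and the edge $v_iv_{i+1}$ on its boundary. The edge $v_0v_L$ fits in the last such face.
\end{proof}

\subsection{Approximate and nonsingular data}

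\begin{proof}[Proof of Theorem~\ref{T:hard}(2)]
We reduce from $3$-colourability \cite{GJ} of a graph $\Gamma$. Put $\theta:=\log2$. Start with a triangle $r_{-1},r_0,r_1$ having $\lambda_{r_ir_j}=2|i-j|\theta$. For each vertex $v$ of $\Gamma$, add vertices $y_v,x_v$. Attach a hinge with lengths $(2\theta,\theta)$ to $(r_1,r_0,y_v)$, and one with lengths $(\theta,\theta)$ to $(r_0,y_v,x_v)$. For each edge $uv$ of $\Gamma$, add a vertex $z_{uv}$ and attach a hinge with lengths $(3\theta,\theta)$ to $(x_u,z_{uv},x_v)$. The entries of the resulting partial matrix $A$ are among the rational numbers $\cosh j\theta$, $0\leq j\leq6$.

By Lemma~\ref{L:hinge}, the hinges for $v$ say precisely that $x_v$ coincides with one of the three points $r_i$. The hinge for $uv$ says precisely that $d(x_u,x_v)\in\{2\theta,4\theta\}$. So $A$ is completable if and only if $\Gamma$ is $3$-colourable.

Let $A_0$ be the partial matrix obtained when $\Gamma$ is a single edge $uv$. Every completion of $A_0$ has the following property: each of $x_u,x_v$ has a unique nearest point among the $r_i$, and these two nearest points differ. This is an open condition on the matrix. By Lemma~\ref{L:compact}, there is $\varepsilon>0$ such that it holds for every Lorentz-Gram matrix within $2\varepsilon$ of $A_0$ on the prescribed entries. For general $\Gamma$, each edge gives a copy of $A_0$ inside $A$. Thus any Lorentz-Gram matrix within $2\varepsilon$ of $A$ yields a proper colouring, by nearest points.

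Fix a rational $\delta>0$ with $\delta\cosh6\theta\leq\varepsilon$. Obtain $A'$ from $A$ by multiplying the prescribed off-diagonal entries by $1+\delta$. Its entries lie in a fixed finite set $\Sigma$. If $\Gamma$ is not $3$-colourable, then $A'$ is in case (b). If it is, take a realization $(u_i)$ of $A$ and new orthonormal spatial directions $e_i$. The points $\sqrt{1+\delta}\,u_i+\sqrt\delta\,e_i$ are linearly independent and realize $A'$. Their span is nondegenerate, so $A'$ is in case (a).
\end{proof}

\section{The set of completions}

\subsection{Dominating vertices}

\begin{proof}[Proof of Theorem~\ref{T:convex}]
If $k$ is dominating, the matrix anchored at $k$ is an affine function of the unspecified entries. Theorem~\ref{T:anchor} then gives convexity.

Otherwise the complement of $G$ has no isolated vertex. A minimal edge cover of the complement partitions $V$ into $s$ stars, each with at least one leaf. We have $s\geq2$, since for $s=1$ the centre would be isolated in $G$. Map the centre of the $k$-th star to $(k,0)$ and its leaves to $(k,1)$.

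Let $M(\xi,\eta)$ be the matrix on these $2s$ indices with unit diagonal and with entry $2$ between different stars. The entry between $(k,0)$ and $(k,1)$ is $\xi$ for $k=1$ and $\eta$ for $k>1$. No edge of $G$ joins a centre to one of its own leaves. Hence the pullbacks of all the $M(\xi,\eta)$ to $V$ extend one partial matrix $A$ on $G$. A pullback is Lorentz-Gram exactly when $M(\xi,\eta)$ is.

Let $\xi\geq1$ and $1\leq\eta\leq3$. The differences within a pair are eigenvectors, with eigenvalues $1-\xi$ or $1-\eta$. The vectors that are constant on pairs, vanish on the first pair, and have sum zero are eigenvectors with eigenvalue $\eta-3$. All these eigenvalues are nonpositive. The remaining plane is spanned by the uniform probability vectors on the first pair and on its complement. In this basis the form is
\[
\begin{pmatrix}X&2\\2&Y\end{pmatrix},\qquad
X=\frac{1+\xi}2,\qquad Y=2-\frac{3-\eta}{2(s-1)}\in[1,2].
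\]
So $M(\xi,\eta)$ is Lorentz-Gram if and only if $XY\leq4$. Choose the two points with $XY=4$ and $\eta\in\{1,3\}$. Their midpoint has $XY>4$, and hence $\Comp(A)$ is not convex.
\end{proof}

\subsection{Relative positions of two rigid bodies}

Let $W=\R\oplus\R^n$ with its Lorentz form and standard basis $o,\varepsilon_1,\dots,\varepsilon_n$. By a \emph{point} of $W$ we mean an element of $\Lob(\R^n)$. An \emph{embedding} of $W$ is a linear map $\varphi:W\to\R\oplus H$ that preserves the form and sends one point, hence every point, into $\Lob(H)$.

\begin{defn}
A bilinear form $X$ on $W$, not necessarily symmetric, is \emph{realizable} if $X(x,y)=[\varphi x,\psi y]$ for two embeddings $\varphi,\psi$ into a common space. A \emph{bar} is a triple $(x,y,c)$, where $x,y$ are points of $W$ and $c\geq1$. The form $X$ \emph{satisfies} the bar if $X(x,y)=c$.
\end{defn}

\begin{lemma}[Bars and completions]\label{L:bars}
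Let $(x_k,y_k,c_k)$, $1\leq k\leq N$, be bars such that the $x_k$ span $W$ and the $y_k$ span $W$. Define $A$ on $\prism$ by the entries $[x_k,x_l]$ on the first clique, $[y_k,y_l]$ on the second, and $c_k$ on the matching. Filling in the cross block by $(X(x_k,y_l))_{k,l}$ is an affine bijection, with affine inverse, from the realizable forms satisfying all the bars onto $\Comp(A)$.
\end{lemma}

\begin{proof}
If $X$ is realized by $\varphi,\psi$ and satisfies the bars, then the points $\varphi x_k,\psi y_k$ realize $A$. Conversely, let $u_k,v_k$ realize $A$. The assignments $x_k\mapsto u_k$ and $y_k\mapsto v_k$ preserve Lorentz-Gram matrices, so they extend to embeddings of $W$. These define a form $X$ with the given cross block. Since both families span $W$, the form is a linear function of that block.
\end{proof}

For a point $m$ of $W$, the reflection $\sigma_mx:=2[x,m]m-x$ is an embedding of $W$ into itself. Hence the form
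\[
R_m(x,y):=2[x,m][y,m]-[x,y]
\]
is realizable. These forms depend quadratically on $m$, and yet one linear equation singles them out. Put $\tr Z:=Z(o,o)-\sum_{i=1}^nZ(\varepsilon_i,\varepsilon_i)$.

\begin{lemma}[Trace inequality]\label{L:trace}
Every realizable form $Z$ on $W$ satisfies $\tr Z\geq1-n$. Equality holds if and only if $Z=R_m$ for a point $m$ of $W$.
\end{lemma}

\begin{proof}
Direct computation gives $\tr R_m=2[m,m]-(n+1)=1-n$. Now let $Z$ be realized by $\varphi,\psi$. Put $u:=\varphi o$, let $w\in\Lob(H)$ be the midpoint of $u$ and $\psi o$, and let $\sigma x:=2[x,w]w-x$. This isometric involution exchanges $u$ and $\psi o$.

On $u^\perp$, use the inner product $\langle\cdot,\cdot\rangle:=-[\cdot,\cdot]$. The vectors $g_i:=\varphi\varepsilon_i$ and $f_i:=\sigma\psi\varepsilon_i$ form two orthonormal systems in $u^\perp$. Write $w=w_0u+\mu$ with $\mu\in u^\perp$, so that $w_0^2=1+\|\mu\|^2$. Then
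\begin{align*}
Z(o,o)&=[u,\sigma u]=1+2\|\mu\|^2,\\
Z(\varepsilon_i,\varepsilon_i)&=[g_i,\sigma f_i]=2\langle g_i,\mu\rangle\langle f_i,\mu\rangle+\langle g_i,f_i\rangle .
\end{align*}
Consequently,
\[
\tr Z-(1-n)=2\Bigl(\|\mu\|^2-\sum_i\langle g_i,\mu\rangle\langle f_i,\mu\rangle\Bigr)+\sum_i\bigl(1-\langle g_i,f_i\rangle\bigr).
\]
Both terms are nonnegative, by the inequalities of Cauchy--Schwarz and Bessel. If both vanish, then $f_i=g_i$ for all $i$, and then $\mu\in\Span\{g_i\}$. Hence $\psi=\sigma\varphi$ and $w=\varphi m$ for a point $m$ of $W$. This gives $Z=R_m$.
\end{proof}

\subsection{Linear inequalities from bars}

A bar only fixes the value of a form on a pair of points. To impose general linear conditions, we copy the entries of the form into additional spatial directions.

The points $b_0:=o$ and $b_i:=(5o+3\varepsilon_i)/4$, $1\leq i\leq n$, are a basis of $W$. Put $\gamma_{ij}:=R_o(b_i,b_j)=[b_i,\sigma_ob_j]\geq1$, and let $\mathcal B$ be the box of bilinear forms $Z$ on $W$ with
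\[
|Z(b_i,b_j)-\gamma_{ij}|\leq\tfrac{12}{25}\qquad(0\leq i,j\leq n).
\]

\begin{proposition}[Linear encoding]\label{P:encode}
Let $h_1,\dots,h_r$ be affine functions on the space of bilinear forms on $W$. There is a partial matrix $A$ on some $\prism$ and an affine bijection, with affine inverse, from
\[
\{Z\in\mathcal B: Z\text{ is realizable and }h_k(Z)\geq0\text{ for all }k\}
\]
onto $\Comp(A)$. If the $h_k$ are rational, then $A$ and both maps are rational, and $A$ is computable in polynomial time.
\end{proposition}

\begin{proof}
\textit{\textbf{Step 1:} The enlarged space.}
Let $J_0:=\{0,\dots,n\}^2$, let $J:=J_0\sqcup\{*\}$, and let $I:=J\sqcup\{1,\dots,r\}$. For $\alpha=(i,j)\in J_0$, put $(p_\alpha,q_\alpha,\gamma_\alpha):=(b_i,b_j,\gamma_{ij})$. Let the label $*$ carry a second copy of the data of $(0,0)$. Define
\[
t_\alpha(Z):=\tfrac{25}{12}\bigl(\gamma_\alpha-Z(p_\alpha,q_\alpha)\bigr)\qquad(\alpha\in J).
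\]
The $t_\alpha$ with $\alpha\in J_0$ are affine coordinates on the space of forms, and $\mathcal B$ is the cube $|t_\alpha|\leq1$. Write $h_k=\omega_k+\sum_{\alpha\in J_0}\omega_{k\alpha}t_\alpha$. After dividing $h_k$ by $1+|\omega_k|+\sum_\alpha|\omega_{k\alpha}|$, we may assume that $h_k\leq1$ on $\mathcal B$. Put $t_k:=1-h_k$. Then
\begin{equation}\label{eq:cube}
|t_\alpha(Z)|\leq1\ \text{ for all }\alpha\in I
\quad\Longleftrightarrow\quad
Z\in\mathcal B\ \text{ and }\ h_k(Z)\geq0\text{ for all }k.
\end{equation}

Let $\widehat W:=W\oplus F$, where $F$ is spanned by new spatial directions $e_\alpha$, $\alpha\in I$, with $[e_\alpha,e_\beta]=-\delta_{\alpha\beta}$. Extend each form $Z$ on $W$ to a form $\widehat Z$ on $\widehat W$ by
\[
\widehat Z(W,F)=\widehat Z(F,W)=0,\qquad
\widehat Z(e_\alpha,e_\beta)=\delta_{\alpha\beta}\,t_\alpha(Z).
\]

We claim that $\widehat Z$ is realizable if and only if $Z$ is realizable and \eqref{eq:cube} holds. If $\varphi,\psi$ realize $\widehat Z$, then their restrictions realize $Z$. Moreover, $\varphi e_\alpha$ and $\psi e_\alpha$ are unit vectors of the definite space $(\varphi o)^\perp$, so $|t_\alpha|\leq1$. Conversely, given a realization of $Z$, adjoin new orthonormal spatial directions $f_\alpha,f'_\alpha$ and set
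\[
\varphi e_\alpha:=f_\alpha,\qquad \psi e_\alpha:=-t_\alpha f_\alpha+\sqrt{1-t_\alpha^2}\,f'_\alpha .
\]
This proves the claim.

By Lemma~\ref{L:bars}, it remains to find bars in $\widehat W$, spanning it on both sides, whose solutions among all bilinear forms $X$ on $\widehat W$ are exactly the forms $\widehat Z$. Below, $Z$ denotes the restriction of $X$ to $W$.

\step{\textbf{Step 2:} Copying the entries.}
For each $\alpha\in J$ and each of the four pairs $(s,s')=\pm(\frac35,\frac45),\ \pm(\frac45,\frac35)$, take the bar
\[
\Bigl(\frac{p_\alpha+se_\alpha}{\sqrt{1-s^2}},\ \frac{q_\alpha+s'e_\alpha}{\sqrt{1-s'^2}},\ \frac{25}{12}\gamma_\alpha\Bigr).
\]
It is rational, and its equation is
\[
Z(p_\alpha,q_\alpha)+\tfrac{12}{25}X(e_\alpha,e_\alpha)+sX(e_\alpha,q_\alpha)+s'X(p_\alpha,e_\alpha)=\gamma_\alpha .
\]
The four equations together are equivalent to
\[
X(e_\alpha,e_\alpha)=t_\alpha(Z),\qquad X(e_\alpha,q_\alpha)=X(p_\alpha,e_\alpha)=0 .
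\]

\step{\textbf{Step 3:} Removing the cross terms.}
For each bar $(x,y,c)$ of Step~2, with label $\alpha$, and each $\beta\in I\setminus\{\alpha\}$, add the bars
\[
\bigl(\tfrac14(5x+3e_\beta),\ y,\ \tfrac54c\bigr),\qquad
\bigl(x,\ \tfrac14(5y+3e_\beta),\ \tfrac54c\bigr).
\]
Given Step~2, they say that $X(e_\beta,y)=X(x,e_\beta)=0$. For fixed $\alpha$, the points $x$ span $\Span\{p_\alpha,e_\alpha\}$ and the points $y$ span $\Span\{q_\alpha,e_\alpha\}$. The bars chosen so far are therefore equivalent to
\[
X(W,F)=X(F,W)=0,\qquad
X(e_\alpha,e_\beta)=X(e_\beta,e_\alpha)=\delta_{\alpha\beta}\,t_\alpha(Z)\quad(\alpha\in J,\ \beta\in I).
\]
Their first points span $\widehat W$, and so do their second points.

\step{\textbf{Step 4:} The remaining entries.}
Fix a bar $(x_*,y_*,c_*)$ of Step~2 with label $*$; note that $c_*\geq25/12$. Let $p,q\in\Span\{e_\beta:\beta\neq*\}$ and $\omega\in\R$. We express the equation $X(p,q)=\omega$ by one more bar. Write $\|p\|^2:=-[p,p]$, and put
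\[
\tau:=\frac1{4(1+\|p\|^2+\|q\|^2+|\omega|)},\qquad
\rho_p:=\frac{1+\tau^2\|p\|^2}{1-\tau^2\|p\|^2},\qquad
\kappa_p:=\frac{2\tau}{1-\tau^2\|p\|^2},
\]
with $\rho_q,\kappa_q$ defined likewise. Then $\rho_p\geq1$, $0<\kappa_p\leq4\tau$, and $\rho_p^2-\kappa_p^2\|p\|^2=1$, and the same holds for $q$. Since $16\tau^2|\omega|\leq1$, the triple
\[
\bigl(\rho_px_*+\kappa_pp,\ \ \rho_qy_*+\kappa_qq,\ \ \rho_p\rho_qc_*+\kappa_p\kappa_q\omega\bigr)
\]
is a bar. The earlier bars give $X(p,y_*)=X(x_*,q)=0$, so in their presence this one is equivalent to $X(p,q)=\omega$.

In this way impose $X(e_k,e_l)=0$ for distinct $k,l\in\{1,\dots,r\}$, and
\[
X\Bigl(e_k+\sum_{\alpha\in J_0}\omega_{k\alpha}e_\alpha,\ e_k+\sum_{\alpha\in J_0}e_\alpha\Bigr)=1-\omega_k\qquad(1\leq k\leq r).
\]
By Step~3, the last equation says that $X(e_k,e_k)=1-h_k(Z)=t_k(Z)$. The full list of bars is thus equivalent to $X=\widehat Z$. There are $O((n^2+r)^2)$ bars, all given by explicit formulas that are rational in the coefficients of the $h_k$ and their absolute values. This proves the last assertion.
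\end{proof}

\subsection{Universality on a horosphere}

\begin{proof}[Proof of Theorem~\ref{T:univ}]
Let $S=\{x\in\R^d:g_1(x)\geq0,\dots,g_r(x)\geq0\}$ be compact. We may assume that each $g_k$ has degree at most two. Otherwise, adjoin a coordinate for each nonlinear monomial up to the largest degree, and tie it to the monomials of lower degree by a quadratic equation, written as two inequalities. This replaces $S$ by a polynomial image from which it is recovered by projection. After a rational rescaling, we may also assume that $|x|\leq1/12$ on $S$.

Take $n:=d+1$ and $\nu:=o+\varepsilon_n$. Every point $m$ of $W$ has $[m,\nu]>0$. The points with $[m,\nu]=1$ are exactly
\[
m(x):=o+\sum_{i=1}^dx_i\varepsilon_i+\frac{|x|^2}2\,\nu,\qquad x\in\R^d .
\]
For a form $Z$, put $Q_Z(y,z):=\frac12(Z(y,z)+[y,z])$. If $Z=R_m$, then $Q_Z(y,z)=[y,m][z,m]$. In particular, for $Z=R_{m(x)}$,
\begin{equation}\label{eq:read}
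x_i=-Q_Z(\nu,\varepsilon_i),\qquad x_ix_j=Q_Z(\varepsilon_i,\varepsilon_j)\qquad(1\leq i,j\leq d).
\end{equation}
So there are affine functions $\widetilde g_k$ with $\widetilde g_k(R_{m(x)})=g_k(x)$. Consider the affine conditions
\begin{equation}\label{eq:system}
\tr Z\leq1-n,\qquad Q_Z(\nu,\nu)=1,\qquad \widetilde g_k(Z)\geq0\quad(1\leq k\leq r).
\end{equation}
For realizable $Z$, the first condition says that $Z=R_m$, by Lemma~\ref{L:trace}. The second then says that $m=m(x)$ for some $x$, and the rest say that $x\in S$.

All these forms lie in $\mathcal B$. Indeed, for $x\in S$ and every $i$,
\[
|[b_i,m(x)-o]|\leq\tfrac34|x|+\tfrac58|x|^2\leq\tfrac1{12},\qquad 1\leq[b_i,o]\leq\tfrac54 .
\]
Therefore
\[
|R_{m(x)}(b_i,b_j)-\gamma_{ij}|\leq2\Bigl(2\cdot\frac54\cdot\frac1{12}+\frac1{144}\Bigr)=\frac{31}{72}<\frac{12}{25}.
\]
Apply Proposition~\ref{P:encode} to \eqref{eq:system}, writing the equation as two inequalities. We obtain a partial matrix $A$ with $\Comp(A)$ affinely isomorphic to $\{R_{m(x)}:x\in S\}$. The map $x\mapsto R_{m(x)}$ is polynomial, and its inverse is affine by \eqref{eq:read}. Every step preserves rationality. This proves (1).

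For (2), a completable matrix of order $p$ has a realization in $\Lob(\R^{p-1})$. Its existence is a system of quadratic equations and linear inequalities, so the problem lies in $\exists\R$. Abrahamsen, Adamaszek, and Miltzow \cite{AAM} proved that it is $\exists\R$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$, and $xy=1$ has a solution with all variables in $[1/2,2]$. With $d$ variables, the solution set is compact and defined by inequalities of degree at most two. Scaling by $1/(24d)$ puts it in the ball of radius $1/12$. The construction above then runs in polynomial time, and its output is completable exactly when the system is solvable.
\end{proof}

\section{Open questions}

Two boundaries are not located by the results above.

\begin{quest}[Bounded treewidth]
The graphs in Theorem~\ref{T:univ} have unbounded treewidth, while Theorem~\ref{T:hard} gives only NP-hardness for treewidth three. Does exact completion belong to NP when the treewidth is bounded?
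\end{quest}

\begin{quest}[Connectedness]
For which finite graphs is every nonempty set of completions connected? Graphs with a dominating vertex have this property, and the triangular prism does not. Since adding a dominating vertex to the prism restores it, the answer cannot be a list of forbidden induced subgraphs.
\end{quest}

\end{document}
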